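\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Curv}{Curv}
\DeclareMathOperator{\Ang}{Ang}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LK}{LK}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}

\title{Angular valuations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth valuation on a Riemannian manifold is angular if multiplication by it preserves the angular curvature measures. Bernig, Fu and Solanes conjectured that the angular valuations are precisely the Lipschitz-Killing valuations, and they solved an invariant version of the problem on complex space forms. We determine all angular valuations on every Riemannian manifold, without any invariance assumption. The conjecture holds in the degrees below half the dimension and fails in all other degrees. Outside the two top degrees, the additional valuations are parametrized by arbitrary trace-free tensor fields of Weyl type.
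\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected Riemannian manifold of dimension $n\geq 2$. We write $\mathcal V(M)$ for its algebra of smooth valuations and $\mathcal C(M)$ for the $\mathcal V(M)$-module of smooth curvature measures (see Section \ref{sec_background}). Inside $\mathcal C(M)$ lies the space $\A(M)$ of \emph{angular} curvature measures. Infinitesimally, these are the ones whose density along a face of a polytope is the external angle times a weight depending only on the direction of the face. The \emph{angular valuations} form the subalgebra
\begin{displaymath}
 \mathfrak a(M):=\{\mu\in\mathcal V(M):\mu\cdot\A(M)\subset\A(M)\}.
\end{displaymath}
Bernig, Fu and Solanes \cite[Conjecture 3]{bfs} conjectured that it coincides with the Lipschitz-Killing algebra:
\begin{equation}\label{eq_conjecture}
 \mathfrak a(M)=\LK(M).
\end{equation}

In \cite{bfs_dual} they computed the algebra of dual unitarily invariant curvature measures and used it to solve an invariant version of this problem on the complex space forms $\CP^m_\lambda$. The invariant valuations on $\CP^m_\lambda$ are polynomials in two generators $t_\lambda,s$, of which the first generates $\LK(\CP^m_\lambda)$.

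\begin{Theorem}[{\cite[Theorem 1.3]{bfs_dual}}]\label{thm_bfs}
Multiplication by $p(t_\lambda,s)$ preserves the invariant angular curvature measures on $\CP^m_\lambda$ if and only if
\begin{displaymath}
 ts(4s-t^2)\frac{\partial p}{\partial s}\left(\frac{t}{\sqrt{1-\lambda s}},s\right)=0\quad\text{in }\Val^{\mathrm U(m)}.
\end{displaymath}
\end{Theorem}

The inclusion $\LK(M)\subset\mathfrak a(M)$ was later proved for all $M$ by Wannerer \cite{wannerer}, who records \eqref{eq_conjecture} as Conjecture 1.1 of his paper. We compute $\mathfrak a(M)$ for every $M$, requiring no invariance of either the valuations or the curvature measures. This disproves \eqref{eq_conjecture} and gives the exact range in which it is true.

The statement needs some notation. The valuation obtained by globalizing a curvature measure $\Phi$ is written $[\Phi]$. Let $\Lambda_0,\ldots,\Lambda_n$ be the Lipschitz-Killing curvature measures, so that $[\Lambda_0]=\chi$ and $t:=\frac2\pi[\Lambda_1]$ generates $\LK(M)$. The space $\A(M)=\bigoplus_{k=0}^n\A_k(M)$ is graded, and an element of $\A_k(M)$ is determined by its weight, which is a function on $\Gr_k(TM)$. The weights occurring in degrees $n-1$ and $n$ are arbitrary smooth functions. In particular, $[\A_n(M)]$ is the space of smooth measures.

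For a euclidean space $V$ of dimension $n$, let $\W_j(V)$ be the space of trace-free symmetric bilinear forms on $\bigwedge^jV$ satisfying the first Bianchi identity. It is non-zero exactly when $2j\leq n$, and $\W_2(V)$ is the space of Weyl tensors. A smooth section $W$ of $\W_j(TM)$ defines a curvature measure $\Psi_W\in\A_{n-j}(M)$ with weight
\begin{displaymath}
 F\mapsto W(\vec N,\vec N),\qquad N=F^\perp,
\end{displaymath}
where $\vec N$ is a unit $j$-vector of $N$.

\begin{Theorem}\label{mainthm}
For $\mu\in\mathcal V(M)$ the following are equivalent.
\begin{enumerate}
\item[(i)] The valuation $\mu$ is angular.
\item[(ii)] The curvature measure $\mu\cdot\Lambda_0$ is angular.
\item[(iii)] There are constants $c_k$, smooth sections $W_j$ of $\W_j(TM)$, and $\Theta\in\A_{n-1}(M)\oplus\A_n(M)$ such that
\begin{displaymath}
 \mu=\sum_{k=0}^{n-2}c_kt^k+\sum_{j=2}^{\lfloor n/2\rfloor}[\Psi_{W_j}]+[\Theta].
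\end{displaymath}
\item[(iv)] $\mu\in[\A(M)]$ and $t\cdot\mu\in\LK(M)+[\A_n(M)]$.
\end{enumerate}
The data in \textup{(iii)} are uniquely determined by $\mu$, and $t\cdot[\Psi_{W_j}]=0$.
\end{Theorem}

The summand $[\Theta]$ already contradicts \eqref{eq_conjecture}, for an elementary reason. The substance of the theorem is that the $[\Psi_W]$ are angular, with no differential equation imposed on $W$ and no condition on the curvature, and that there are no further angular valuations. Imposing symmetry does not rescue the conjecture. Constant tensors give translation invariant counterexamples on $\R^n$ in degrees down to $\lceil n/2\rceil$, and a non-zero Weyl tensor gives an isometry invariant one. Angularity does characterize the Lipschitz-Killing valuations in the following stable sense.

\begin{Corollary}\label{cor_stable}
An angular valuation on $M$ restricts to a Lipschitz-Killing valuation on every submanifold of dimension less than $n/2$. A smooth valuation on $M$ belongs to $\LK(M)$ if and only if it extends to an angular valuation on $M\times\R^{n+1}$. This is false with $\R^n$ in place of $\R^{n+1}$.
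\end{Corollary}

We also extend Theorem \ref{thm_bfs} to all isotropic spaces and solve its equation explicitly. In terms of the invariant angular curvature measures $\Delta_{k,q}$ on $\CP^m_\lambda$ from \cite{bfs}, put
\begin{displaymath}
 \Pi_r:=\sum_{i=0}^r\frac{(-1)^i(2i-1)!!\,(m-r-i)!}{2^i}\,\Delta_{2m-2r,\,m-r-i},\qquad 1\leq r\leq \frac m2.
\end{displaymath}

\begin{Corollary}\label{cor_isotropic}
Let $G$ be a group of isometries acting transitively on the sphere bundle of $M$, and let $H$ be the stabilizer of a point $p$. Every $G$-invariant valuation which preserves the $G$-invariant angular curvature measures is angular, and
\begin{displaymath}
 \mathfrak a(M)^G\cong\LK(M)\oplus\bigoplus_{j=2}^{\lfloor n/2\rfloor}\W_j(T_pM)^H.
\end{displaymath}
An invariant valuation $\mu$ on $\CP^m_\lambda$ is angular if and only if $t_\lambda\mu$ is a polynomial in $t_\lambda$. For every $\lambda$, these valuations have the basis
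\begin{displaymath}
 1,t_\lambda,\ldots,t_\lambda^{2m},\ [\Pi_1],\ldots,[\Pi_{\lfloor m/2\rfloor}].
\end{displaymath}
\end{Corollary}

For instance, it was observed in \cite{bfs_dual} that $t^4-6st^2+6s^2\in\Val^{\mathrm U(4)}$ preserves the invariant angular curvature measures without being a polynomial in $t$. By the corollary, it preserves all angular curvature measures on $\C^4$.

The proof does not use Theorem \ref{thm_bfs}. It builds on the product formula of Alesker and Bernig \cite{alesker_bernig} and on Wannerer's results. The angularity of $[\Psi_W]$ comes from counting tensor indices against a scaling weight, in the manner of the invariant theory behind the local index theorem \cite{abp}. The converse comes from two computations with convex bodies.

\section{Background and notations}\label{sec_background}

Scalars are real; complex valuations are covered by taking real and imaginary parts. The constructions below are local and independent of orientation, so we may take $M$ oriented. Our general reference is \cite[Section 2]{bfs}.

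Let $\pi:S^*M\to M$ be the cosphere bundle. A pair $(\omega,\phi)\in\Omega^{n-1}(S^*M)\times\Omega^n(M)$ represents the smooth curvature measure
\begin{displaymath}
 \Phi(P,\beta)=\int_{N(P)\cap\pi^{-1}\beta}\omega+\int_{P\cap\beta}\phi
\end{displaymath}
and the smooth valuation $[\Phi](P)=\Phi(P,M)$. Here $P$ is a compact submanifold with corners, $N(P)$ is its conormal cycle, and $\beta$ is a Borel set. The module product commutes with pull-back under embeddings and satisfies $[\mu\cdot\Phi]=\mu\cdot[\Phi]$. If $\Phi$ and $\mu$ are represented by $(\omega_1,\phi_1)$ and $(\omega_2,\phi_2)$, then by \cite[Theorem 2]{alesker_bernig} and \cite[Proposition 2.3]{bfs} the product $\mu\cdot\Phi$ is represented by
\begin{equation}\label{eq_product}
\begin{split}
 \omega&=\GT(q_1^*\omega_1\wedge q_2^*D\omega_2)+\omega_1\wedge\pi^*\pi_*\omega_2,\\
 \phi&=\pi_*\big(\omega_1\wedge\sigma^*(D\omega_2+\pi^*\phi_2)\big)+\phi_1\wedge\pi_*\omega_2.
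\end{split}
\end{equation}
In this formula $D$ is the Rumin operator, a differential operator of second order, $\sigma$ is the antipodal map, and $q_1,q_2:S^*M\times_MS^*M\to S^*M$ are the projections. The transform $\GT$ is a pull-back followed by a fiber integration, both along maps which cover the identity of $M$. Nothing more about $\GT$ will be needed.

Let $X\subset\R^n$ be a compact submanifold with corners and $\eta$ a smooth signed measure on the euclidean motion group. By \cite{fu} (see also \cite[Theorem 2.1]{fu_wannerer}), $\mu(P)=\int\chi(P\cap hX)\,d\eta(h)$ is a smooth valuation and
\begin{equation}\label{eq_kinematic}
 (\mu\cdot\Phi)(P,\beta)=\int\Phi(P\cap hX,\beta)\,d\eta(h).
\end{equation}
The product is local, and inside a given ball an affine subspace can be replaced by a large disc. Hence \eqref{eq_kinematic} also holds for affine subspaces of a fixed dimension, integrated against a smooth measure on the affine Grassmannian.

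Let $V$ be euclidean of dimension $n$, and let $\Curv=\bigoplus_k\Curv_k$ be its space of translation invariant smooth curvature measures, graded by homogeneity. Polytopes will be convex and simple, of any dimension. An element $\Phi\in\Curv_{n-c}$, $c\geq1$, determines and is determined by a smooth function $\rho_\Phi(N,u)$ of $N\in\Gr_c(V)$ and a unit vector $u\in N$, through
\begin{displaymath}
 \Phi(P,\cdot)=\sum_F\left(\int_{\nu(F,P)}\rho_\Phi(F^\perp,u)\,du\right)\vol_{n-c}|_F.
\end{displaymath}
The sum is over the $(n-c)$-faces of the polytope $P$, the set $\nu(F,P)$ consists of the outer unit normals along $F$, and $du$ is the invariant probability measure on the unit sphere of $F^\perp$. The mean of $\rho_\Phi(F^\perp,\cdot)$ is the Klain function of $[\Phi]$ at $F$. An even homogeneous translation invariant valuation is determined by its Klain function \cite{klain}.

We call $\Phi$ \emph{angular} if $\rho_\Phi(N,u)$ is independent of $u$. Its \emph{weight} is then $w(F):=\rho_\Phi(F^\perp,u)$. The elements of $\Curv_n$ are multiples of the volume and count as angular. This defines a graded subspace $\Ang=\bigoplus_k\Ang_k$. Federer's curvature measure $\Phi_k$ has weight $1$, and $\Ang_0=\R\Phi_0$. Angular curvature measures are even, that is, invariant under $x\mapsto-x$, and in degree $n-1$ the converse holds. Since external angles do not depend on the ambient space, the restriction of an angular curvature measure to a subspace is angular, with the restricted weight.

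On $M$, the Levi-Civita connection yields an isomorphism $\tau$ from $\mathcal C(M)$ to the smooth sections of $\Curv(TM)$; we write it out in Section \ref{sec_point}. By definition, $\Phi\in\A(M)$ if $\tau_p\Phi\in\Ang(T_pM)$ for all $p$. The Lipschitz-Killing curvature measure $\Lambda_k$ is the pull-back of $\Phi_k$ under any local isometric embedding into a euclidean space. It is angular, and $\tau\Lambda_k$ is $\Phi_k$ plus components of degrees $k+2,k+4,\ldots$ which are universal polynomials in the curvature tensor \cite{bfs,fu_wannerer,wannerer}. The valuation $[\Lambda_k]$ is a non-zero multiple of $t^k$.

\begin{Theorem}[{\cite[Theorems 1.2 and 1.4]{wannerer}}]\label{thm_wannerer}
\mbox{}
\begin{enumerate}
\item[(i)] For $k\leq n-2$, the weights of the elements of $\Ang_k$ are exactly the functions $F\mapsto Q(\vec F)$, where $Q$ is a quadratic form on $\bigwedge^kV$.
\item[(ii)] $\LK(M)\cdot\A(M)\subset\A(M)$.
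\end{enumerate}
\end{Theorem}

A symmetric bilinear form $W$ on $\bigwedge^jV$ satisfies the first Bianchi identity if its alternation over $j+1$ of its $2j$ vector arguments vanishes. Each quadratic form on $\bigwedge^jV$ agrees on simple $j$-vectors with exactly one such $W$. The trace
\begin{displaymath}
 (\tr W)(\alpha,\alpha'):=\sum_iW(\alpha\wedge e_i,\alpha'\wedge e_i),
\end{displaymath}
where $(e_i)$ is an orthonormal basis, again satisfies the Bianchi identity \cite{kulkarni}. The kernel $\W_j=\W_j(V)$ of the trace is the $\mathrm O(n)$-module whose Young diagram has two columns of length $j$. It is non-zero if and only if $2j\leq n$ \cite[Chapter V]{weyl}. Since the Hodge star is linear, Theorem \ref{thm_wannerer}(i) shows that $\Psi_W$ exists for $W\in\W_j$, $j\geq2$.

\begin{Lemma}\label{lemma_primitive}
Let $k\leq n-2$ and let $\Xi\in\Ang_k$ have weight $w$. For $E\in\Gr_{k+1}(V)$ let $\bar w(E)$ be the mean of $w$ over $\Gr_k(E)$.
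\begin{enumerate}
\item[(i)] The weight of $t\cdot\Xi\in\Ang_{k+1}$ is $\bar w$ times a positive constant depending only on $k$.
\item[(ii)] The function $\bar w$ is equal to a constant $f$ if and only if $\Xi=f\Phi_k+\Psi_W$ with $W\in\W_{n-k}$.
\end{enumerate}
\end{Lemma}

\proof
The product $t\cdot\Xi$ is angular by Theorem \ref{thm_wannerer}(ii), so its weight at $E$ can be read off from a $(k+1)$-dimensional polytope in $E$. On $E$, the valuation $t$ is a positive multiple of the integral of $\chi$ over all affine hyperplanes. Now \eqref{eq_kinematic} gives (i).

For (ii), write $w(N^\perp)-f=W(\vec N,\vec N)$ with $W$ satisfying the Bianchi identity. If $E=L^\perp$, then
\begin{displaymath}
 \bar w(E)-f=\frac1{k+1}(\tr W)(\vec L,\vec L).
\end{displaymath}
This vanishes for all $L$ if and only if $\tr W=0$.
\endproof

\section{The module product at a point}\label{sec_point}

Let $U$ be a neighborhood of $0$ in $\R^n$, and use coordinates $(x,\xi)$ on $S^*U=U\times S^{n-1}$. Given $\Phi\in\mathcal C(U)$, freeze the coefficients of representing forms at $x=0$. The resulting forms are translation invariant and represent an element $\Phi^0\in\Curv(\R^n)$. If $0$ lies in the relative interior of a face of a polytope $P$, then along this face $\Phi(P,\cdot)$ and $\Phi^0(P,\cdot)$ have the same density at $0$. Hence $\Phi^0$ depends only on $\Phi$. Put
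\begin{displaymath}
 \mu\bullet\Phi:=(\mu\cdot\Phi)^0,\qquad\mu\in\mathcal V(U),\ \Phi\in\mathcal C(U).
\end{displaymath}
This operation is bilinear and commutes with linear changes of coordinates.

\begin{Lemma}\label{lemma_jet}
The element $\mu\bullet\Phi$ depends only on $\Phi^0$ and on the second order Taylor polynomials in $x$, at $x=0$, of forms representing $\mu$. If $\Xi\in\Curv_k$, $\Phi\in\Curv_l$, and $q$ is a homogeneous polynomial of degree $a$, then $[q\Xi]\bullet\Phi\in\Curv_{k+l+a}$.
\end{Lemma}

\proof
The values of the forms \eqref{eq_product} over $x=0$ depend only on the values of $\omega_1,\phi_1,\omega_2,D\omega_2,\phi_2$ over $x=0$. As $D$ has order two, this proves the first statement. The second follows by applying dilations.
\endproof

Call a Riemannian metric $g=(g_{ij})$ on $U$ \emph{adapted} if $g(0)$ is the identity matrix and $\partial g(0)=0$. The columns of $g^{-1/2}$ form an orthonormal frame; let $\gamma$ be its matrix of connection forms. In this frame, the section $\tau\Xi$ attached to $\Xi\in\mathcal C(U)$ becomes a function $x\mapsto\Xi(x)=\sum_k\Xi_k(x)$ with values in $\Curv(\R^n)$. By the definition of $\tau$, forms representing $\Xi$ arise from translation invariant forms representing $\Xi(x)$ by the substitution
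\begin{equation}\label{eq_substitution}
 \xi\mapsto u:=\frac{g^{-1/2}\xi}{|g^{-1/2}\xi|},\qquad dx\mapsto g^{1/2}dx,\qquad d\xi\mapsto du+\gamma u.
\end{equation}
The coefficients on the right are smooth in $(\xi,g(x))$ and affine in $\partial g(x)$. Moreover,
\begin{equation}\label{eq_orders}
\begin{gathered}
 u=\xi+O(|x|^2),\qquad g^{1/2}dx=dx+O(|x|^2)\,dx,\\
 du+\gamma u=d\xi+O(|x|^2)\,d\xi+O(|x|)\,dx.
\end{gathered}
\end{equation}
In particular $\tau_0\Xi=\Xi^0$. In normal coordinates centered at $p\in M$ the metric is adapted, and Lemma \ref{lemma_jet} gives
\begin{equation}\label{eq_pointwise}
 \tau_p(\mu\cdot\Phi)=\mu\bullet\tau_p\Phi.
\end{equation}
Thus $\mu$ is angular as soon as $\mu\bullet\Ang\subset\Ang$ in normal coordinates at every point.

We need the two lowest components of a product. The lowest one is known from \cite[Theorem 1.2]{solanes_wannerer}.

\begin{Lemma}\label{lemma_lowest}
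Let $g$ be adapted, let $\Xi\in\mathcal C(U)$ satisfy $\Xi_i=0$ for $i<k$, and let $\Phi\in\Curv_l$. Then $[\Xi]\bullet\Phi$ has no components of degree less than $k+l$. Its components of degrees $k+l$ and $k+l+1$ are
\begin{displaymath}
 [\Xi_k(0)]\cdot\Phi\qquad\text{and}\qquad[\Xi_{k+1}(0)]\cdot\Phi+\sum_{i=1}^n[x_i\,\partial_i\Xi_k(0)]\bullet\Phi.
\end{displaymath}
\end{Lemma}

\proof
The Taylor polynomials of the forms given by \eqref{eq_substitution} are sums of terms $q(x)\omega$, where $q$ is homogeneous of some degree $a$ and $\omega$ is translation invariant with some number $d$ of factors $dx$. By \eqref{eq_orders}, every term has $a+d\geq k+2$, except for those representing $\Xi_k(0)$, $\Xi_{k+1}(0)$ and $x_i\,\partial_i\Xi_k(0)$. Apply Lemma \ref{lemma_jet}.
\endproof

\begin{Lemma}\label{lemma_injective}
Globalization is injective on $\A(M)$.
\end{Lemma}

\proof
Let $\Xi\in\A(M)$ satisfy $[\Xi]=0$ and have no components of degree less than $k$. Lemma \ref{lemma_lowest} gives $[\Xi_k(p)]\cdot\Phi_0=0$ at every point $p$. Globalizing, we get $[\Xi_k(p)]=0$. The weight of $\Xi_k(p)$ is the Klain function of this valuation, so $\Xi_k=0$. The claim follows by induction on $k$.
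\endproof

\section{The valuations associated with trace-free tensors}

In this section $V=\R^n$ and $2\leq j\leq n/2$. The next lemma expresses that a trace-free tensor has too many indices to produce a non-angular curvature measure.

\begin{Lemma}\label{lemma_counting}
Let $Z:\W_j\otimes V^{\otimes r}\to\Curv_{n-c}$ be linear and $\mathrm O(n)$-equivariant. If $r<2(j-c)$, then $Z=0$. If $r=2(j-c)$, then $Z$ takes values in $\Ang_{n-c}$.
\end{Lemma}

\proof
Let $e_1,\ldots,e_c$ be orthonormal with span $N$, and consider the linear functional
\begin{displaymath}
 W\otimes T\mapsto\rho_{Z(W\otimes T)}(N,e_1).
\end{displaymath}
For $c=0$ we take instead the constant density of $Z(W\otimes T)$. This functional is $\mathrm O(N^\perp)$-invariant. Composing with the orthogonal projection, we extend it to an invariant functional on $V^{\otimes(2j+r)}$.

The inner product of $N^\perp$ is $\langle\cdot,\cdot\rangle-\sum_i\langle\cdot,e_i\rangle\langle\cdot,e_i\rangle$. By the first fundamental theorem for $\mathrm O(N^\perp)$ \cite{weyl}, our functional is therefore a linear combination of complete contractions in which each slot is either paired with another slot by the inner product of $V$ or evaluated at one of the $e_i$.

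Consider such a contraction which does not vanish on $\W_j\otimes V^{\otimes r}$. The slots of $W$ form two alternating groups of size $j$. No two of these $2j$ slots are paired with each other, because $W$ is alternating in each group and trace-free. In each group at most $c$ slots are evaluated at vectors $e_i$. Hence at least $2(j-c)$ slots of $W$ are paired with slots of $T$. This forces $r\geq2(j-c)$ and proves the first statement.

If $r=2(j-c)$, then every slot of $T$ is paired with a slot of $W$, and each group contains every $e_i$ exactly once. Up to sign, the contraction is then a full contraction of $T$ with $W(\vec N\wedge\cdot\,,\vec N\wedge\cdot)$. It does not depend on the orthonormal basis of $N$. By equivariance, the same linear combination of contractions computes $\rho_{Z(W\otimes T)}(N,e_1')$ for any other orthonormal basis $e_1',\ldots,e_c'$ of $N$. So $Z(W\otimes T)$ is angular.
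\endproof

\begin{Proposition}\label{prop_weyl}
For every smooth section $W$ of $\W_j(TM)$, the valuation $[\Psi_W]$ is angular, and $t\cdot\Psi_W=0$.
\end{Proposition}

\proof
We work with an arbitrary adapted metric $g$ and regard $W$ as a function $U\to\W_j$ by means of the frame $g^{-1/2}$. By \eqref{eq_pointwise}, the first claim amounts to $[\Psi_W]\bullet\Phi\in\Ang$ for $\Phi\in\Ang_l$. If $l>j$, this product vanishes by Lemma \ref{lemma_lowest}. So let $l\leq j$. Then $l\leq n-2$, and Theorem \ref{thm_wannerer}(i) identifies $\Ang_l$ with an $\mathrm O(n)$-submodule of $V^{\otimes2l}$.

Let $Z_c(g,W,\Phi)$ be the component of degree $n-c$ of $[\Psi_W]\bullet\Phi$. Denote the derivatives at $0$ by
\begin{displaymath}
 g^{(a)}\in\Sym^2V\otimes\Sym^aV\quad(a\geq2),\qquad W^{(b)}\in\W_j\otimes\Sym^bV\quad(b\geq0).
\end{displaymath}
They can be prescribed arbitrarily. Choose translation invariant forms representing $\Psi_{W(x)}$ which depend linearly on $W(x)$, and apply \eqref{eq_substitution}. The coefficients of the resulting form are smooth in $(\xi,g(x))$, polynomial in $\partial g(x)$ and linear in $W(x)$. By the chain rule and Lemma \ref{lemma_jet}, $Z_c$ is a polynomial in $g^{(2)},g^{(3)}$, linear in $\Phi$ and linear in $(W^{(0)},W^{(1)},W^{(2)})$, with coefficients in $\Curv_{n-c}$. It is $\mathrm O(n)$-equivariant, and hence so is each of its multihomogeneous parts.

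For $\varepsilon>0$ put $g_\varepsilon(x):=g(\varepsilon x)$ and $W_\varepsilon(x):=W(\varepsilon x)$. By \eqref{eq_substitution}, the dilation $x\mapsto\varepsilon x$ pulls back $\Psi_W$, taken with respect to $g$, to $\varepsilon^{n-j}\Psi_{W_\varepsilon}$, taken with respect to $g_\varepsilon$. It multiplies $\Phi$ by $\varepsilon^l$ and $Z_c$ by $\varepsilon^{n-c}$. Therefore
\begin{displaymath}
 Z_c(g_\varepsilon,W_\varepsilon,\Phi)=\varepsilon^{j-c-l}Z_c(g,W,\Phi).
\end{displaymath}
A non-zero multihomogeneous part which involves $W^{(b)}$ and has degree $d_a$ in $g^{(a)}$ must thus satisfy $b+\sum_aad_a=j-c-l$. By polarization, followed by extension by zero on an orthogonal complement, this part factors through an equivariant linear map $\W_j\otimes V^{\otimes r}\to\Curv_{n-c}$ with
\begin{displaymath}
 r=2l+b+\sum_{a\geq2}(a+2)d_a\leq2\Big(l+b+\sum_{a\geq2}ad_a\Big)=2(j-c).
\end{displaymath}
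By Lemma \ref{lemma_counting} its values are angular. This proves the first claim.

For the second claim, consider the component of degree $n-c$ of $[\Lambda_1]\bullet\Psi_{W(0)}$. Since $\tau\Lambda_1$ is a polynomial in the curvature tensor, the same reasoning shows that this component is an equivariant polynomial in $g^{(2)},g^{(3)},g^{(4)}$, linear in $W(0)$. Rescaling lengths by $\varepsilon$ multiplies $\Lambda_1$ by $\varepsilon$, so every non-zero multihomogeneous part satisfies $\sum_aad_a=j-c-1$. Now
\begin{displaymath}
 r=\sum_{a\geq2}(a+2)d_a\leq2(j-c-1)<2(j-c),
\end{displaymath}
and all parts vanish by Lemma \ref{lemma_counting}.
\endproof

\section{Obstructions to angularity}

The first obstruction is algebraic and restricts the lowest component of an angular valuation.

\begin{Proposition}\label{prop_algebraic}
Let $k\leq n-2$ and $\Xi\in\Ang_k(\R^n)$. If $[\Xi]\cdot\Phi_0$ is angular, then $\Xi=f\Phi_k+\Psi_W$ with $f\in\R$ and $W\in\W_{n-k}$.
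\end{Proposition}

\proof
The case $k=0$ is trivial, so let $k\geq1$. By Lemma \ref{lemma_primitive} we must show that $\bar w$ is constant, where $w$ is the weight of $\Xi$. The hypothesis is inherited by restrictions to subspaces. Any two $(k+1)$-planes are joined by a chain in which consecutive members lie in a common $(k+2)$-plane. We may therefore assume $n=k+2\geq3$.

Now $N\mapsto w(N^\perp)$ is the sectional curvature of an algebraic curvature tensor, and $(n-1)\bar w(u^\perp)$ is its Ricci curvature in the direction $u$. We have to show that this tensor is Einstein. Algebraic curvature tensors decompose under $\mathrm O(n)$ as $\R\oplus\Sym_0^2\oplus\W_2$, where the non-zero summands are irreducible and pairwise inequivalent. The tensors satisfying our hypothesis form a submodule. If it contained a non-Einstein tensor, it would contain $\Sym^2_0$. Hence it suffices to prove the following: if $A\neq0$ is a trace-free symmetric bilinear form and $\Xi_A\in\Ang_{n-2}$ has weight $N^\perp\mapsto\tr(A|_N)$, then $[\Xi_A]\cdot\Phi_0$ is not angular.

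Consider the even valuation of degree $n-2$ given by
\begin{displaymath}
 \mu_A(P):=\int_{\Gr_2}\tr(A|_E)\int_{E^\perp}\chi(P\cap(E+y))\,dy\,dE,
\end{displaymath}
where $dE$ is the invariant probability measure. We compute $\rho:=\rho_{\mu_A\cdot\Phi_0}$ from \eqref{eq_kinematic}. Let $F$ be an $(n-2)$-face of a polytope $P$, put $N:=F^\perp$, and let $J$ be the absolute determinant of the orthogonal projection $p_E:N\to E$. The translates of $E$ meeting a Borel set $\beta\subset F$ have measure $J\vol_{n-2}(\beta)$. Almost every one of them cuts $P$ in a polygon with a vertex on $F$, and the normal cone at this vertex is the image under $p_E$ of the normal cone of $P$ along $F$. The map of unit circles induced by $p_E$ has derivative $J/|p_Eu|^2$ at $u$.

Let $u,v$ be an orthonormal basis of $N$. For almost all $E$, the vector $z:=p_Eu/|p_Eu|$ and a unit vector $b\in E\cap u^\perp$ form an orthonormal basis of $E$, and $J=|p_Eu|\,|\langle v,b\rangle|$. Consequently
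\begin{displaymath}
 \rho(N,u)=\int_{\Gr_2}\tr(A|_E)\frac{J^2}{|p_Eu|^2}\,dE=\int_{\Gr_2}\big(A(b,b)+A(z,z)\big)\langle v,b\rangle^2\,dE.
\end{displaymath}

Write $z=\cos\theta\,u+\sin\theta\,z'$ with $z'\perp u$, and choose the sign of $b$ at random. By $\mathrm O(u^\perp)$-invariance, $(b,z')$ is a uniformly distributed orthonormal pair in $u^\perp$, independent of $\theta$. The mean of $\cos^2\theta=|p_Eu|^2$ is $2/n$. Since $\tr A=0$, the mean of $A(b,b)+A(z,z)$ for given $b$ equals
\begin{displaymath}
 A(b,b)+\frac2nA(u,u)-\frac{A(u,u)+A(b,b)}n=\frac{(n-1)A(b,b)+A(u,u)}n.
\end{displaymath}
Over the unit sphere of $u^\perp$, the functions $\langle v,b\rangle^2$ and $\langle v,b\rangle^2A(b,b)$ have the means $\frac1{n-1}$ and $\frac{2A(v,v)-A(u,u)}{n^2-1}$. It follows that
\begin{equation}\label{eq_density}
 \rho(N,u)=\frac{2}{n(n^2-1)}\big(A(u,u)+(n-1)A(v,v)\big).
\end{equation}

Averaging over $u$, we see that $\mu_A=[\mu_A\cdot\Phi_0]$ has the Klain function $N^\perp\mapsto\tr(A|_N)/(n^2-1)$. Hence $[\Xi_A]=(n^2-1)\mu_A$. As $n\geq3$ and $A\neq0$, the right hand side of \eqref{eq_density} depends on $u$ for some $N$. Thus $[\Xi_A]\cdot\Phi_0$ is not angular.
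\endproof

The second obstruction will force the coefficient $f$ to be constant on $M$.

\begin{Proposition}\label{prop_differential}
If $k\leq n-2$ and $\ell$ is a non-zero linear function on $\R^n$, then $[\ell\Phi_k]\bullet\Phi_0\neq0$.
\end{Proposition}

\proof
It suffices to find a polytope $P$ and a face containing $0$ in its relative interior along which $([\ell\Phi_k]\cdot\Phi_0)(P,\cdot)$ has non-zero density at $0$. We may look for $P$ in a $(k+2)$-dimensional subspace on which $\ell$ does not vanish. So we may assume $n=k+2$.

Let $B(y,r)$ be the ball with center $y$ and radius $r$, and put
\begin{displaymath}
 \mu_r(P):=\int_{\R^n}\chi(P\cap B(y,r))\,\ell(y)\,dy.
\end{displaymath}
On a convex body this is the integral of $\ell$ over the parallel body at distance $r$. Apply the local Steiner formula to $\ell(x+\varsigma u)=\ell(x)+\varsigma\ell(u)$, where $x$ is a boundary point, $u$ is an outer unit normal and $0<\varsigma\leq r$. The terms containing $\ell(u)$ vanish, because area measures have centroid $0$ (see \cite[Chapters 4 and 5]{schneider}). Smooth valuations on $\R^n$ are determined by their values on convex bodies, so
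\begin{equation}\label{eq_steiner}
 \mu_r=\sum_{i=0}^n\kappa_{n-i}\,r^{n-i}[\ell\Phi_i],
\end{equation}
where $\kappa_i$ is the volume of the unit ball of $\R^i$.

Choose a unit vector $u$ with $\ell(u)\neq0$ and a cube $P$ which coincides with the half-space $\{\langle x,u\rangle\leq0\}$ near $0$. Let $r$ be small, and let $y=y'+zu$ be close to $0$, with $y'\perp u$ and $|z|<r$. The restriction of $\Phi_0(P\cap B(y,r),\cdot)$ to $u^\perp$ is uniformly distributed on the sphere $u^\perp\cap\partial B(y,r)$, whose center is $y'$. Its mass is $h(z/r)$, where $h(\zeta)$ is the normalized area of the cap $\{\xi\in S^{n-1}:\langle\xi,u\rangle\geq-\zeta\}$. Indeed, the remaining unit vectors are the outer normals at points of $\partial B(y,r)$ in the open half-space.

By \eqref{eq_kinematic} and the linearity of $\ell$, the density of $(\mu_r\cdot\Phi_0)(P,\cdot)$ at a point $x\in u^\perp$ near $0$ is therefore
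\begin{displaymath}
 \int_{-r}^rh(z/r)\big(\ell(x)+z\ell(u)\big)\,dz.
\end{displaymath}
At $x=0$ this equals $r^2\ell(u)\int_{-1}^1\zeta h(\zeta)\,d\zeta$, which is non-zero because $h$ is strictly increasing. By \eqref{eq_steiner}, the coefficient of $r^2$ is $\kappa_2$ times the density at $0$ of $([\ell\Phi_{n-2}]\cdot\Phi_0)(P,\cdot)$.
\endproof

\proof[Proof of Theorem \ref{mainthm}]
Let $\mathfrak c$ be the space of valuations described in (iii). Then $\LK(M)\subset\mathfrak c\subset[\A(M)]$. The identity $t\cdot[\Psi_{W_j}]=0$ is contained in Proposition \ref{prop_weyl}.

(iii) $\Rightarrow$ (i). The powers of $t$ are angular by Theorem \ref{thm_wannerer}(ii), and the $[\Psi_{W_j}]$ by Proposition \ref{prop_weyl}. Let $\Phi\in\Ang$. By Lemma \ref{lemma_lowest}, $[\Theta]\bullet\Phi$ has components only in degrees $n-1$ and $n$. The first of these is a multiple of $[\Theta_{n-1}(0)]\cdot\Phi_0$, hence even. So both components are angular.

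(i) $\Rightarrow$ (ii). This holds because $\Lambda_0\in\A(M)$.

(ii) $\Rightarrow$ (iii). If $\mu$ satisfies (ii), then $\mu=[\mu\cdot\Lambda_0]\in[\A(M)]$. We prove the following by descending induction on $k$: if $\mu=[\Xi]$ satisfies (ii), and $\Xi\in\A(M)$ has no components of degree less than $k$, then $\mu\in\mathfrak c$. For $k\geq n-1$ this is clear.

Let $k\leq n-2$. Up to components of degree at least $2$ we have $\tau_p\Lambda_0=\Phi_0$. By \eqref{eq_pointwise} and Lemma \ref{lemma_lowest}, the component of degree $k$ of $\tau_p(\mu\cdot\Lambda_0)$ is $[\Xi_k(p)]\cdot\Phi_0$. Proposition \ref{prop_algebraic} yields $\Xi_k=f\Phi_k+\Psi_W$ at every point. Since $f$ and $W$ depend linearly on $\Xi_k$, they are smooth. If $n-k>n/2$, then $W=0$. In any case $[\Psi_W]$ lies in $\mathfrak c$ and hence satisfies (ii). After subtracting it we may assume $\Xi_k=f\Phi_k$.

By Lemma \ref{lemma_lowest}, the component of degree $k+1$ of $\tau_p(\mu\cdot\Lambda_0)$ is now
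\begin{displaymath}
 [\Xi_{k+1}(p)]\cdot\Phi_0+[\ell\Phi_k]\bullet\Phi_0,\qquad\ell:=df_p.
\end{displaymath}
This sum is angular, hence even. The first summand is even as well, while the second changes sign under $x\mapsto-x$. So the second summand vanishes, and $df_p=0$ by Proposition \ref{prop_differential}. As $M$ is connected, $f$ is constant. The induction hypothesis applies to $\mu-f[\Lambda_k]=[\Xi-f\Lambda_k]$.

(iii) $\Rightarrow$ (iv). We have $t\cdot[\Psi_{W_j}]=0$, and $t\cdot\Theta\in\A_n(M)$ by Lemma \ref{lemma_lowest}.

(iv) $\Rightarrow$ (iii). We use the same induction. Let $\mu=[\Xi]$ satisfy (iv), where $\Xi\in\A(M)$ has no components of degree less than $k\leq n-2$. Since $t\cdot\Xi$ is angular, Lemma \ref{lemma_injective} gives
\begin{displaymath}
 t\cdot\Xi=\sum_ia_i\Lambda_i+\Xi',\qquad a_i\in\R,\ \Xi'\in\A_n(M).
\end{displaymath}
By Lemma \ref{lemma_lowest}, $a_i=0$ for $i\leq k$, and $t\cdot\Xi_k(p)=a_{k+1}\Phi_{k+1}$ in each tangent space. By Lemma \ref{lemma_primitive}, $\Xi_k=f\Phi_k+\Psi_W$ with $f$ independent of $p$. The valuation $[f\Lambda_k+\Psi_W]$ lies in $\mathfrak c$ and satisfies (iv). Subtracting it completes the induction step.

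Finally, suppose that the sum in (iii) vanishes. By Lemma \ref{lemma_injective}, so does the corresponding sum of curvature measures. By Lemma \ref{lemma_primitive}(ii), a relation $f\Phi_k+\Psi_W=0$ forces $f=0$ and $W=0$. Inspecting the degrees $0,1,\ldots,n-2$ in turn, we find that all $c_k$ and $W_j$ vanish. Then $\Theta=0$ as well.
\endproof

\section{Submanifolds and isotropic spaces}

\proof[Proof of Corollary \ref{cor_stable}]
A curvature measure without components of degree less than $k$ is represented by forms with at least $k$ horizontal factors. It therefore vanishes on submanifolds of dimension less than $k$. If it is angular, its restriction to a $k$-dimensional submanifold is the integral of its degree $k$ weight over the tangent spaces (compare \cite[Section 3.1]{solanes_wannerer}).

In Theorem \ref{mainthm}(iii), the curvature measures $\Psi_{W_j}$ and $\Theta$ have degrees at least $n/2$, and $t$ restricts to $t$. This proves the first statement. Applying it to $M\subset M\times\R^{n+1}$ gives one implication of the second statement. For the other, extend a polynomial in $t$ by the same polynomial.

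On $M\times\R^n$, let $N$ be the tangent space of the second factor. The functional $W\mapsto W(\vec N,\vec N)$ is non-zero on $\W_n(\R^{2n})$, since $\mathrm O(2n)$ is transitive on $n$-planes. So for every $f\in C^\infty(M)$ there is a section $W$ with $W(\vec N,\vec N)=f$ along $M$. The angular valuation $[\Psi_W]$ restricts to $f\vol_M$, which is not in $\LK(M)$ unless $f$ is constant.
\endproof

\proof[Proof of Corollary \ref{cor_isotropic}]
Since $\Lambda_0$ is $G$-invariant, the first statement follows from Theorem \ref{mainthm}(ii). By uniqueness, an angular valuation is invariant if and only if its data $W_j,\Theta$ are invariant. Invariant sections of $\W_j(TM)$ correspond to elements of $\W_j(T_pM)^H$. An invariant $\Theta$ has constant weights, so $[\Theta]$ is a combination of $t^{n-1}$ and $t^n$. This proves the decomposition.

Now let $M=\CP^m_\lambda$. We use the following facts from \cite{bfs}, which are summarized in \cite[Sections 2 and 5]{bfs_dual}. The $\Delta_{k,q}$ with $\max\{0,k-m\}\leq q\leq k/2$ form a basis of the invariant angular curvature measures. Their number equals the dimension of the space of invariant valuations, for every $\lambda$. In the flat case, $t\cdot\Delta_{k,q}$ is a positive multiple, independent of $q$, of
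\begin{equation}\label{eq_t_delta}
 (k-2q+1)\Delta_{k+1,q}+2(q+1)\Delta_{k+1,q+1},
\end{equation}
where terms with indices out of range are zero.

By Lemma \ref{lemma_injective} and the equality of dimensions, every invariant valuation lies in $[\A(M)]$. Invariant smooth measures are multiples of $t_\lambda^{2m}$. The criterion $t_\lambda\mu\in\LK(M)$ is therefore Theorem \ref{mainthm}(iv).

By Lemma \ref{lemma_primitive}, the $\Psi_W$ with $W\in\W_j^{\mathrm U(m)}$, $2\leq j\leq m$, form the kernel of the flat multiplication by $t$ on the span of the $\Delta_{2m-j,q}$. If $j$ is odd, the second term of \eqref{eq_t_delta} is always in range. The map is then triangular with non-zero diagonal, hence injective. If $j=2r$, then $\sum_{i=0}^ra_i\Delta_{2m-2r,m-r-i}$ lies in the kernel if and only if
\begin{displaymath}
 (2i+1)a_i+2(m-r-i)a_{i+1}=0,\qquad0\leq i<r.
\end{displaymath}
The solutions are the multiples of $\Pi_r$.
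\endproof

\begin{thebibliography}{99}

\bibitem{alesker_bernig} S.~Alesker and A.~Bernig, The product on smooth and generalized valuations. \emph{Amer. J. Math.} 134 (2012), 507--560.

\bibitem{abp} M.~Atiyah, R.~Bott and V.~K.~Patodi, On the heat equation and the index theorem. \emph{Invent. Math.} 19 (1973), 279--330.

\bibitem{bfs} A.~Bernig, J.~H.~G.~Fu and G.~Solanes, Integral geometry of complex space forms. \emph{Geom. Funct. Anal.} 24 (2014), 403--492.

\bibitem{bfs_dual} A.~Bernig, J.~H.~G.~Fu and G.~Solanes, Dual curvature measures in hermitian integral geometry. arXiv:1702.02176.

\bibitem{fu} J.~H.~G.~Fu, Intersection theory and the Alesker product. \emph{Indiana Univ. Math. J.} 65 (2016), 1347--1371.

\bibitem{fu_wannerer} J.~H.~G.~Fu and T.~Wannerer, Riemannian curvature measures. \emph{Geom. Funct. Anal.} 29 (2019), 343--381.

\bibitem{klain} D.~A.~Klain, Even valuations on convex bodies. \emph{Trans. Amer. Math. Soc.} 352 (2000), 71--93.

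\bibitem{kulkarni} R.~S.~Kulkarni, On the Bianchi identities. \emph{Math. Ann.} 199 (1972), 175--204.

\bibitem{schneider} R.~Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, second edition. Cambridge University Press, 2014.

\bibitem{solanes_wannerer} G.~Solanes and T.~Wannerer, Integral geometry of exceptional spheres. \emph{J. Differential Geom.} 117 (2021), 137--191.

\bibitem{wannerer} T.~Wannerer, Classification of angular curvature measures and a proof of the angularity conjecture. arXiv:1808.03048.

\bibitem{weyl} H.~Weyl, \emph{The classical groups}. Princeton University Press, 1939.

\end{thebibliography}

\end{document}
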